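\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\def\Z{\mathbb Z}
\def\Fp{{\mathbb F}_p}
\def\U{\mathscr U}
\def\A{{\mathcal A}_p}
\def\map{\mathrm{map}}

\begin{document}
\title[Growth and non-realization]{On the growth of cohomology and the non-realization of unstable algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be any prime. We prove that, if the mod-$p$ cohomology of a space is finitely generated as an algebra over the Steenrod algebra and has polynomial growth, then it is Noetherian. This multiplicative form of Kuhn's realization conjecture implies the original one.

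It follows from a gap theorem: if the indecomposables lie in a finite stage of the Krull filtration and are not locally finite, then the cohomology grows at least like $N^{c\log\log N}$. In particular, a conjecture of Nguyen, Gaudens, Powell and Schwartz holds for all spaces whose cohomology has polynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and write $H^*X$ for the mod-$p$ cohomology of a space $X$, an unstable algebra over the Steenrod algebra $\A$. Throughout, $X$ is connected and $H^*X$ is of finite type. No condition is placed on the fundamental group of $X$ or on $T_VH^*X$. The growth of the cohomology is measured by
$$
\gamma_X(N):=\sum_{j\leq N}\dim H^jX .
$$

The following statement was conjectured by Kuhn \cite{K95}.

\begin{thm}\label{thm:kuhn}
\cite{S98,GS13} If the $\A$-module $H^*X$ is finitely generated, it is finite dimensional.
\end{thm}

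The literal analogue for algebras fails. For $n\geq 2$, the unstable algebra $H^*K(\Z/p,n)$ has a single generator and is not Noetherian. However, its growth is faster than polynomial, a fact which goes back to Serre \cite{Se53}. Our main result shows that such growth accompanies every failure of the analogue.

\begin{thm}\label{thm:noeth}
Suppose that $H^*X$ is finitely generated as an algebra over $\A$. The following conditions are equivalent:
\begin{enumerate}
\item the ring $H^*X$ is Noetherian;
\item the Poincar\'e series of $H^*X$ is a rational function;
\item $\gamma_X$ is bounded by a polynomial.
\end{enumerate}
\end{thm}

This contains Theorem \ref{thm:kuhn}: a finitely generated unstable module has growth $O((\log N)^d)$ for some $d$, and a connected Noetherian algebra of sublinear growth is finite dimensional. It also shows that a finitely generated unstable subalgebra of the cohomology of a finite group is never realizable unless it is Noetherian. Theorem \ref{thm:noeth} is false for abstract unstable algebras (see Example \ref{exam}).

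The general statement uses the Krull filtration $\U_0\subset\U_1\subset\cdots$ of the category of unstable modules and Kuhn's profile function $q_X$ of the indecomposables $QH^*X$, both recalled in Section \ref{sect:cross}. The module $QH^*X$ lies in $\U_d$ exactly when $q_X\leq d$, and $\U_0$ consists of the locally finite modules. Dwyer and Wilkerson \cite{DW90} studied the condition $q_X=0$, and Castellana, Crespo and Scherer \cite{CCS07} analysed the $H$-spaces for which $q_X$ is bounded. Nguyen, Gaudens, Powell and Schwartz \cite[Theorem 1.4]{NGPS} showed, under the usual hypotheses of Lannes' theory, that $H^*X$ is locally finite if $\tilde H^*X$ is nilpotent and $q_X(i)\leq i$ for all $i$. They proposed:

\begin{conj}\label{conj}
\cite[Conjecture 1]{NGPS} If $\tilde H^*X$ is nilpotent and $q_X$ is bounded, then $H^*X$ is locally finite.
\end{conj}

\begin{thm}\label{thm:gap}
Suppose that $q_X$ is bounded or, more generally, takes finite values and satisfies $q_X(i)=o(i)$. Then either $QH^*X$ is locally finite, or there is $c>0$ such that
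$$
\gamma_X(N)\geq N^{c\log\log N}\qquad\text{for } N\gg0 .
$$
\end{thm}

\begin{cor}\label{cor:conj}
Conjecture \ref{conj} holds for all $X$ such that $\gamma_X$ is bounded by a polynomial.
\end{cor}

These results follow from a dichotomy governed by the steepest slope of $q_X$.

\begin{thm}\label{thm:slope}
Suppose that $q_X(i)/i$, for $i\geq1$, attains a finite positive maximum $1/\mu$.
\begin{enumerate}
\item If $\mu$ is an integer, then, for some $r$, there is a morphism of unstable algebras $H^*X\to H^*K(\Fp^r,\mu+1)$ whose image has infinite transcendence degree. Moreover $\gamma_X(N)\geq N^{c\log N}$ for some $c>0$ and all $N\gg 0$.
\item If $\mu$ is not an integer, then there are integers $e,m>0$ with $m=\mu e$ such that $\dim(\bar T^{ne}H^*X)^{nm}\geq\sqrt{n!}$ for all $n$. Moreover $\gamma_X(N)\geq N^{c\log\log N}$ for some $c>0$ and all $N\gg0$.
\end{enumerate}
\end{thm}

The first case develops the idea of Gaudens and Schwartz \cite{GS13} of producing maps out of Eilenberg--MacLane spaces. The second case includes all slopes greater than $1$ and requires a different method. Classes of maximal slope are treated as tensors in several variables. Steenrod's power construction shows that such a tensor cannot have rank one in a variable unless $\mu$ is an integer. Next, a construction with $p$-profinite spaces adjoins enough contraction operators to separate the tensors. Once these are available, a tensor whose powers span small representations of the symmetric groups gives rise to a tensor of rank one.

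\begin{rmq}
Conjecture \ref{conj} is not proved here without the growth hypothesis. The order of growth in Theorem \ref{thm:slope}(1) is attained by $K(\Z/p,2)$. We expect the same bound in case (2), but do not prove it.
\end{rmq}

Section \ref{sect:cross} translates the profile function into a vanishing line for cross-effects. Tensors of rank one are excluded in Section \ref{sect:power} and the contractions are constructed in Section \ref{sect:contr}. These ingredients are combined in Section \ref{sect:fact}, and the theorems are deduced in Section \ref{sect:proofs}.

\section{Profile functions and cross-effects}\label{sect:cross}

We use the following standard facts, for which see \cite{La92,S94,K95}. Lannes' functor $T_V$, left adjoint to $-\otimes H^*BV$, is exact and commutes with colimits and tensor products. One has $T_{\Fp}=\mathrm{Id}\oplus\bar T$, and $M\in\U_n$ if and only if $\bar T^{n+1}M=0$. Each finitely generated unstable module lies in some $\U_n$.

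The $i$th stage of the nilpotent filtration of $M$ vanishes in degrees less than $i$. The $i$th quotient is $\Sigma^iR_iM$ with $R_iM$ reduced, and $R_i$ commutes with $\bar T$. A reduced module in $\U_0$ is concentrated in degree zero.

\begin{defi}
Let $q_X(i)$ be the least $n\geq 0$ such that $R_iQH^*X\in\U_n$, or $\infty$ if there is none.
\end{defi}

Since $QH^*X$ is nilpotent, $q_X(0)=0$.

As in \cite{DG03}, finiteness hypotheses are avoided by using profinite spaces. A space is \emph{$p$-finite} if it has finitely many components, each having finitely many non-trivial homotopy groups, all finite $p$-groups. A \emph{$p$-profinite space} is a pro-object of the $\infty$-category of these. Its cochains are the colimit of the cochains of its terms. Its cohomology is an unstable algebra, and $H^0$ is the ring of continuous $\Fp$-valued functions on its profinite set of components.

\begin{thm}\label{thm:prof}
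\ 
\begin{enumerate}
\item \cite{La92,Mo96} If $Z$ is $p$-finite, then $T_VH^*Z\cong H^*\map(BV,Z)$.
\item \cite[Section 3.1]{Lu11} The cochain functor takes limits of $p$-profinite spaces to colimits of $E_\infty$-algebras.
\end{enumerate}
\end{thm}

The second statement holds for cofiltered limits by definition, and for pullbacks by the convergence of the Eilenberg--Moore spectral sequence for $p$-finite spaces. We apply it to a cosimplicial object $Z^\bullet$. In that case it says that $C^*(\lim Z^\bullet)$ is the direct sum total complex of the simplicial cochain algebra $C^*(Z^\bullet)$, with the shuffle product.

Let $\Gamma$ be the category of finite sets and partially defined maps.

\begin{defi}
A \emph{system} is a contravariant functor $Y$ from $\Gamma$ to $p$-profinite spaces. We write $C(S)=C^*Y(S)$ and $A(S)=H^*Y(S)$, and represent $C$ by a strict covariant functor to cochain complexes.
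\end{defi}

We recall the decomposition into cross-effects (compare \cite{Pi00}). For $s\in S$, let $\pi_s$ be the partial identity of $S$ undefined only at $s$. These are commuting idempotents. Let $C_S\subset C(S)$ be the intersection of their kernels and put $A_S=H^*C_S$. The joint eigenspaces of the $\pi_s$ give decompositions
$$
C(S)=\bigoplus_{S'\subset S}C_{S'},\qquad A(S)=\bigoplus_{S'\subset S}A_{S'},
$$
the second being a decomposition of unstable modules. Since the $\pi_s$ are multiplicative,
\begin{equation}\label{eqn:mult}
A_{S'}\cdot A_{S''}\subset A_{S'\cup S''}.
\end{equation}
A partial map $f$ with source $S$ sends $C_S$ to $C_{f(S)}$ if it is everywhere defined, and to zero otherwise. The elements of $S$ will be called the \emph{variables} of a class in $A_S$.

\begin{defi}
A system has \emph{vanishing line} $\mu$ if $A_S^j=0$ whenever $j<\mu|S|$. In this case put $B_S:=A_S^{\mu|S|}$, which is zero unless $\mu|S|$ is an integer.
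\end{defi}

For disjoint sets of variables there are products $B_S\otimes B_{S'}\to B_{S\sqcup S'}$. We write $nS$ for the disjoint union of $n$ copies of $S$, so that $x\in B_S$ has powers $x^{\otimes n}\in B_{nS}$.

Choose a tower $\hat X=\{X_a\}$ of connected $p$-finite Kan complexes under $X$ such that $\operatorname{colim}H^*X_a=H^*X$, for instance the Postnikov sections of the Bousfield--Kan tower. The \emph{system of $X$} is
$$
Y(S):=\{\map(B\Fp^S,X_a)_0\}_a,
$$
where $\Fp^S$ has basis $S$ and the subscript $0$ indicates the component of the constant map.

\begin{prop}\label{prop:line}
Under the hypothesis of Theorem \ref{thm:slope}, the system of $X$ has vanishing line $\mu$, and $B_S\neq0$ for some non-empty $S$.
\end{prop}

\begin{proof}
Put $K=H^*X$, $V=\Fp^S$ and $I=T_V\tilde H^*X$. By Theorem \ref{thm:prof}(1), $A(S)$ is the quotient of $T_VK$ by the ideal generated by the degree zero part of $I$. Elements of degree zero equal their $p$th powers, so this ideal lies in $I^2$. Hence the connected algebra $A(S)$ has indecomposables
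$$
I/I^2=T_VQK=\bigoplus_{S'\subset S}\bar T^{|S'|}QK ,
$$
compatibly with the decomposition of $A(S)$.

For $n\geq1$, the module $R_i\bar T^nQK=\bar T^nR_iQK$ is non-zero only if $n\leq q_X(i)\leq i/\mu$. Thus $\bar T^nQK$ vanishes in degrees less than $\mu n$. The vanishing line follows from (\ref{eqn:mult}).

Choose $i\geq1$ such that $n:=q_X(i)$ equals $i/\mu$. Then $\bar T^nR_iQK$ is non-zero, reduced and locally finite, so it is non-zero in degree zero. Therefore $(\bar T^nQK)^i\neq0$, and $B_S\neq0$ for $|S|=n$.
\end{proof}

\section{Using the Steenrod power construction}\label{sect:power}

In this section $Y$ is any system with vanishing line $\mu>0$, and $T$ is a non-empty finite set such that $m:=\mu|T|$ is an integer.

If a finite group $G$ acts on $pT$, the vanishing line identifies the hypercohomology group $H^{pm}(G;C_{pT})$ with the invariants $B_{pT}^G$. Suppose that the fold map $\nabla\colon pT\to T$ is $G$-invariant. It then induces a map to $H^*(G;C_T)=H^*(G)\otimes A_T$. Taking the component in the lowest degree of $A_T$ gives
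$$
\phi_G\colon B_{pT}^G\longrightarrow H^{(p-1)m}(G)\otimes B_T .
$$
This is compatible with restriction to subgroups. Let $\Delta\cong\Z/p$ permute the copies of $T$ cyclically.

\begin{lem}\label{lem:frob}
There is a non-zero $\nu\in H^{(p-1)m}(\Delta)$ such that $\phi_\Delta(x^{\otimes p})=\nu\otimes x$ for all $x\in B_T$. In particular, $x^{\otimes 2}\neq0$ if $x\neq0$.
\end{lem}

\begin{proof}
Represent $x$ by a map $Y(T)\to K(\Z/p,m)$. Pulling back Steenrod's equivariant power of the fundamental class along $Y(pT)\to Y(T)^p\to K(\Z/p,m)^p$ gives a class $P(x)\in H^{pm}(\Delta;C(pT))$ with underlying class $x^{\otimes p}$. The composite $Y(T)\to Y(pT)\to Y(T)^p$ is the diagonal, so $\nabla_*P(x)$ is the total Steenrod power of $x$. As $P^0$ is the identity, its component in $H^{(p-1)m}(\Delta)\otimes A^m(T)$ is $\nu\otimes x$ with $\nu\neq0$ \cite[Chapter VII]{SE62}.

Decompose $P(x)$ according to the $\Delta$-orbits of subsets of $pT$. A free orbit contributes a transfer from the trivial group. This is killed by $\nabla_*$, since $\Delta$ acts trivially on $C(T)$. A proper invariant subset has the form $pT'$ with $T'\neq T$, and $\nabla$ sends $C_{pT'}$ to $C_{T'}$. Hence $\nu\otimes x$ comes from the component of $P(x)$ in $H^{pm}(\Delta;C_{pT})$, which is $x^{\otimes p}$.
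\end{proof}

Fix $v\in T$ and write $T=\{v\}\sqcup w$. Let $\tau$ be the permutation of $2T$ which exchanges the two copies of $v$ and fixes all other variables.

\begin{prop}\label{prop:rigid}
Suppose that $m$ is even and that $\tau(x\otimes x)=\pm\, x\otimes x$ for some non-zero $x\in B_T$. Then $\mu$ is an integer.
\end{prop}

\begin{proof}
Let $G_1\cong\Z/p$ permute the copies of $v$ in $pT$ cyclically and let $G_2\cong\Z/p$ do the same for the copies of $w$. Then $\Delta$ is the diagonal of $G:=G_1\times G_2$. By hypothesis, the symmetric group on the copies of $v$ acts on $x^{\otimes p}$ through the trivial or the sign character. Thus $x^{\otimes p}$ is fixed by $G_1$ as well as by $\Delta$, hence by $G$. Write
$$
\phi_G(x^{\otimes p})=\sum_{a+b=(p-1)m}\theta_{a,b},\qquad
\theta_{a,b}\in H^a(G_1)\otimes H^b(G_2)\otimes B_T .
$$

The fold map factors equivariantly through $S=\{v\}\sqcup pw$, on which $G_1$ acts trivially. We have
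$$
H^*(G;C_S)=H^*(G_1)\otimes H^*(G_2;C_S),
$$
and the second factor vanishes in degrees less than $\mu|S|=pm-(p-1)\mu$. Hence $\theta_{a,b}=0$ unless $a\leq(p-1)\mu$. Folding the copies of $w$ first shows in the same way that $\theta_{a,b}=0$ unless $b\leq(p-1)(m-\mu)$. The sum is non-zero by Lemma \ref{lem:frob}, so it consists of a single term, with
$$
a=(p-1)\mu .
$$
This concludes the proof for $p=2$.

Let $p$ be odd. The term $\theta_{a,b}$ restricts non-trivially to $\Delta$ and $a+b$ is even. Products of two odd degree classes vanish in $H^*(\Delta)$, so $a$ is even. An element $g\in\Fp^\times$, regarded as a permutation of the copies of $v$, normalizes $G$ and preserves $\nabla$. It multiplies $x^{\otimes p}$ by $\pm1$ and acts on $H^a(G_1)$ by $g^{\pm a/2}$. Thus $g^a=1$ for all $g$, so that $p-1$ divides $a$.
\end{proof}

\section{Contractions}\label{sect:contr}

Let $Y$ be the system of a space $X$. Fix a non-empty finite set $T$ and an integer $m\geq1$.

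For a finite pointed set $Z$, let $Z^\circ$ be the complement of the base point. Define $Y(Z;S)$ to be the quotient of the tower of simplicial sets $Y((Z^\circ\times T)\sqcup S)$ by the relations
$$
\pi_{(z,s)}y\sim\pi_{(z,s')}y\qquad(z\in Z^\circ,\ s,s'\in T).
$$
This is contravariant in $Z$ and $S$, because $\pi_{s'}f=f\prod_{f(s)=s'}\pi_s$ for any partial map $f$. The cochains of the quotient are those on which $\pi_{(z,s)}$ is independent of $s$, for each $z$. Hence
\begin{equation}\label{eqn:diag}
C^*Y(Z;S)=\bigoplus_{S'\subset S}C_{S'}(Z),\qquad\text{where}\quad
C_S(Z):=\bigoplus_{U\subset Z^\circ}C_{(U\times T)\sqcup S}.
\end{equation}
Regard $Y(Z;S)$ as a $p$-profinite space by completion, which does not change its cohomology.

Let $\mathbb S^m=\Delta^m/\partial\Delta^m$ and let $Z_r$ be the wedge of $r$ copies of this simplicial set. Define a system $Y[r]$ by letting $Y[r](S)$ be the limit of the cosimplicial object $Y((Z_r)_\bullet;S)$. The objects attached to it are denoted $C_S[r]$, $A_S[r]$, $B_S[r]$. By Theorem \ref{thm:prof}(2), $C_S[r]$ is the direct sum total complex of $C_S((Z_r)_\bullet)$. The inclusions $Z_r\subset Z_{r+1}$ give a tower of systems with $Y[0]=Y$.

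For $z\in Z^\circ$, the map which sends $T$ to $\{z\}\times T$ and fixes the other variables induces $C_{T\sqcup S}(Z)\to C_S(Z)$. These maps assemble into a natural transformation
$$
\widetilde{\mathbb F}_p[Z]\otimes C_{T\sqcup S}(Z)\longrightarrow C_S(Z),
$$
where $\widetilde{\mathbb F}_p[Z]$ has basis $Z^\circ$. The shuffle map and the fundamental class of the $i$th sphere of $Z_r$ therefore give \emph{contractions}
$$
c_i\colon A_{T\sqcup S}[r]\longrightarrow A_S[r],\qquad 1\leq i\leq r,
$$
of degree $-m$. A contraction can be applied to any set of variables equipped with a bijection to $T$.

\begin{lem}\label{lem:formal}
The contractions are natural in the tower $\hat X$ and for bijections of $S$, and are compatible with increasing $r$. If $m$ is even, then
\begin{enumerate}
\item contractions on disjoint sets of variables commute;
\item $c_i(\xi\cdot\eta)=c_i(\xi)\cdot\eta$ if $\eta$ involves none of the contracted variables.
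\end{enumerate}
\end{lem}

\begin{proof}
In each simplicial degree, the maps defining the contractions are algebra maps induced by maps of sets which fix the other variables. The identities therefore hold degreewise. They pass to total complexes because the shuffle map is associative and commutative.
\end{proof}

\begin{prop}\label{prop:contr}
Suppose that $Y$ has vanishing line $\mu$ and that $m=\mu|T|$. Then each $Y[r]$ has vanishing line $\mu$, the maps $B_S[r]\to B_S[r+1]$ are injective, and so is the composite
$$
B_{T\sqcup S}[r]\longrightarrow B_{T\sqcup S}[r+1]\xrightarrow{\ c_{r+1}\ }B_S[r+1].
$$
\end{prop}

\begin{proof}
Assume inductively that $Y[r]$ has vanishing line $\mu$. Let $F_n\subset C_S[r+1]$ be spanned by the summands of (\ref{eqn:diag}) for which $U$ has at most $n$ elements in the last sphere. This is an exhaustive filtration by subcomplexes, with $F_0=C_S[r]$. By the Eilenberg--Zilber theorem,
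$$
F_n/F_{n-1}\simeq N_n\otimes_{\Sigma_n}C_{nT\sqcup S}[r],
$$
where $N_n$ is the reduced normalized chain complex of the quotient of $(\mathbb S^m)^{\wedge n}$ by the fat diagonal. It is a complex of free $\Sigma_n$-modules in homological degrees between $0$ and $nm$. Hence the cohomology of $F_n/F_{n-1}$ vanishes in degrees less than
$$
\mu(n|T|+|S|)-nm=\mu|S|.
$$
This gives the vanishing line for $Y[r+1]$. It also shows that each $F_n\to C_S[r+1]$ is injective on cohomology in degree $\mu|S|$. Taking $n=0$ gives the first injection.

The composite in the statement lands in $F_1$ at the level of cochains. Its projection to $F_1/F_0$ is the shuffle equivalence with $N_1\otimes C_{T\sqcup S}[r]$, where $N_1$ is spanned by the fundamental class of $\mathbb S^m$. So the composite is injective.
\end{proof}

\begin{lem}\label{lem:map}
If $|T|=1$, then $Y[r](\emptyset)\simeq\map(K(\Fp^r,m+1),\hat X)$.
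\end{lem}

\begin{proof}
Here no identifications are made. The simplicial vector space $V_\bullet=\widetilde{\mathbb F}_p[Z_r]$ satisfies $|BV_\bullet|\simeq K(\Fp^r,m+1)$. Since $V_0=0$, the limit of $\map(BV_\bullet,X_a)$ is unchanged on passing to the components of the constant maps. For fixed $a$, these $p$-finite spaces have homotopy groups in a bounded range of degrees. Their tower of partial totalizations is thus eventually constant, and their limit is the same in spaces as in $p$-profinite spaces.
\end{proof}

\section{A factorial lower bound}\label{sect:fact}

In this section, the system of $X$ has vanishing line $\mu>0$, where $\mu\notin\Z$, and $T=\{v\}\sqcup w$ is such that $m=\mu|T|$ is an even integer. A class $x\in B_T$ is written $x(v,w)$, and $v_a,w_a$ denote the $a$th copies of $v,w$. All classes which occur have even degree. Put
$$
M_n(x):=\operatorname{span}\Big\{\prod_{a=1}^n x(v_{\sigma(a)},w_a)\ \Big|\ \sigma\in\Sigma_n\Big\}\subset B_{nT}.
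$$

\begin{thm}\label{thm:fact}
If $x\in B_T$ is non-zero, then $\dim M_n(x)\geq\sqrt{n!}$ for all $n$.
\end{thm}

Let $Y[\infty]$ be the limit of the tower $Y[r]$. It is a system with vanishing line $\mu$, and $B_S[\infty]=\bigcup_rB_S[r]$. The ring $B_\emptyset[\infty]$ consists of the continuous functions on a profinite set $\Omega$. For $\omega\in\Omega$, let $L_n$ be the localization of $B_{nT}[\infty]$ at $\omega$, so that $L_0=\Fp$. Products, permutations and contractions pass to these localizations. Write $\langle\xi;i_1,\dots,i_n\rangle$ for the result of applying $c_{i_a}$ to the variables $(v_a,w_a)$ of $\xi$, for all $a$.

\begin{lem}\label{lem:generic}
The point $\omega$ can be chosen so that $x$ is non-zero in $L_1$ and so that, for every $n$ and every non-zero $\xi\in L_n$, some $\langle\xi;i_1,\dots,i_n\rangle\in\Fp$ is non-zero.
\end{lem}

\begin{proof}
For $\xi\in B_{nT}[\infty]$, let $O_\xi\subset\Omega$ be the set of points at which either the germ of $\xi$ is zero or some function $\langle\xi;i_1,\dots,i_n\rangle$ is non-zero. This set is open.

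It is also dense. Let $\epsilon$ be the characteristic function of a non-empty clopen set. If $\epsilon\xi=0$, that set lies in $O_\xi$. Otherwise $\epsilon\xi$ is a non-zero element of some $B_{nT}[r]$, and Proposition \ref{prop:contr} gives
$$
\epsilon\,\langle\xi;r+1,\dots,r+n\rangle=\langle\epsilon\xi;r+1,\dots,r+n\rangle\neq0 .
$$

Since $H^*X$ is countable, so are the groups $A_S$, hence also the groups $B_{nT}[\infty]$. By Baire's theorem, the intersection of all the $O_\xi$ is dense. It therefore meets the open set on which $c_1(x)$ is non-zero, which is non-empty by Proposition \ref{prop:contr}.
\end{proof}

Fix such an $\omega$. The linear forms $c_i$ separate the elements of $L_1$, so the product map $L_1^{\otimes n}\to L_n$ is injective. For each $j\geq1$, define a product $\circ_j$ on $L_1$ by
$$
(f\circ_jg)(v_1,w_1):=c_j\big(f(v_1,w_2)\,g(v_2,w_1)\big),
$$
where the contraction is applied to $(v_2,w_2)$.

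\begin{lem}\label{lem:prod}
\ 
\begin{enumerate}
\item $(f\circ_ig)\circ_jh=f\circ_i(g\circ_jh)$ for all $i,j$.
\item The map $L_1\otimes L_1\to\prod_jL_1$ given by $f\otimes g\mapsto(f\circ_jg)_j$ is injective.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:formal}, both sides of (1) are obtained from $f(v_1,w_2)g(v_2,w_3)h(v_3,w_1)$ by applying $c_i$ to $(v_2,w_2)$ and $c_j$ to $(v_3,w_3)$.

If $\sum f_a\otimes g_a$ is in the kernel in (2), then all contractions of $\sum f_a(v_1,w_2)g_a(v_2,w_1)$ vanish. This element is zero by Lemma \ref{lem:generic}. It differs from the image of $\sum f_a\otimes g_a$ in $L_2$ by a permutation of the variables, so $\sum f_a\otimes g_a=0$.
\end{proof}

\begin{prop}\label{prop:infinite}
A non-zero subspace of $L_1$ which is closed under all the products $\circ_j$ is infinite dimensional.
\end{prop}

\begin{proof}
Suppose not, and let $I$ be a non-zero closed subspace of least dimension. By Lemma \ref{lem:prod}(2), some product $\circ_i$ is non-zero on $I$. The subspace $\{f\in I\mid f\circ_iI=0\}$ is proper, and it is closed by Lemma \ref{lem:prod}(1), so it is zero. For $0\neq f\in I$, the subspace $f\circ_iI$ is therefore non-zero. It is also closed, so it equals $I$. Thus $(I,\circ_i)$ is a finite ring without zero divisors. By Wedderburn's theorem it is a commutative field, with unit $1_I$. For $f,g\in I$ and any $j$,
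$$
f\circ_jg=(f\circ_i1_I)\circ_j(1_I\circ_ig)=f\circ_i(1_I\circ_j1_I)\circ_ig ,
$$
which is symmetric in $f$ and $g$. Lemma \ref{lem:prod}(2) gives $f\otimes g=g\otimes f$, so $\dim I=1$.

Let $f$ span $I$ and write $f\circ_jf=\lambda_jf$. The element $\xi=\tau(f\otimes f)=f(v_1,w_2)f(v_2,w_1)$ is fixed by the exchange of the two copies of $T$. Hence, for all $j,k$,
$$
\lambda_j\,c_k(f)=\langle\xi;k,j\rangle=\langle\xi;j,k\rangle=\lambda_k\,c_j(f).
$$
As some $c_k(f)$ is non-zero, $\lambda_j=\varepsilon\,c_j(f)$ for a constant $\varepsilon$. By Lemma \ref{lem:generic}, $\tau(f\otimes f)=\varepsilon\,f\otimes f$, and $\varepsilon=\pm1$ because $\tau^2=1$.

Lift $f$ to $B_T[\infty]$ and multiply it by the characteristic function of a small clopen neighbourhood of $\omega$. The same identity then holds for a non-zero element of $B_T[\infty]$. Proposition \ref{prop:rigid}, applied to $Y[\infty]$, contradicts $\mu\notin\Z$.
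\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
The words $x\circ_{j_1}x\circ_{j_2}\cdots\circ_{j_k}x$, with $k\geq0$, span a non-zero closed subspace of $L_1$. By Proposition \ref{prop:infinite}, there are $n$ linearly independent words $f_1,\dots,f_n$. Put
$$
F:=\prod_a f_a(v_a,w_a)\in L_n .
$$
Let $\Sigma_n\times\Sigma_n$ act by permuting the $v_a$ and the $w_a$ separately. Let $J',J''\subset\Fp[\Sigma_n]$ be the annihilators of $x^{\otimes n}\in B_{nT}$ for the two actions. The two orbits of $x^{\otimes n}$ coincide, so both $J'$ and $J''$ have codimension $\dim M_n(x)$.

Each word begins with $x$. Thus $F$ is obtained from a product $\prod_ax(v_a,w'_a)$ by multiplications and contractions which do not involve the $v_a$, and so $J'F=0$. Each word also ends with $x$, so $J''F=0$. It follows that the orbit of $F$ under $\Sigma_n\times\Sigma_n$ spans a space of dimension at most $(\dim M_n(x))^2$. This orbit contains the $n!$ linearly independent elements $f_{\sigma(1)}\otimes\cdots\otimes f_{\sigma(n)}$.
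\end{proof}

\begin{rmq}
The passage to an element of rank one is modelled on the theory of prime rings with a generalized identity \cite{Ma69}. The use of a Frobenius map to restrict objects of small growth has a parallel for tensor categories \cite{CEO23}. Neither theory is needed in the proofs.
\end{rmq}

\section{Proofs of the main theorems}\label{sect:proofs}

It remains to pass from cross-effects to the cohomology of $X$ itself.

\begin{nota}
For $p=2$, put $\delta=1$, write $P^i$ for $\mathrm{Sq}^i$, and let $H^*B\Fp^S=\Fp[t_s\mid s\in S]$. For $p$ odd, put $\delta=2$ and write $H^*B\Fp^S=\Lambda(u_s)\otimes\Fp[t_s]$ with $t_s=\beta u_s$. In both cases $|t_s|=\delta$.
\end{nota}

The unit of the adjunction gives a morphism of unstable algebras
$$
\eta\colon H^*X\longrightarrow A(S)\otimes H^*B\Fp^S,
$$
which sends $\tilde H^*X$ into $A^{>0}(S)\otimes H^*B\Fp^S$. By naturality with respect to the $\pi_s$, the coefficient of a monomial involving exactly the variables $S'\subset S$ lies in $A_{S'}$. Write $\eta_\alpha(\kappa)$ for the coefficient of $t^\alpha$ in $\eta(\kappa)$. Then $\kappa\mapsto\sum\eta_\alpha(\kappa)t^\alpha$ is a ring homomorphism which commutes with the $P^i$.

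The following standard facts have content only for $p$ odd (compare \cite[Proposition 5.6]{NGPS}).

\begin{lem}\label{lem:reduced}
\ 
\begin{enumerate}
\item If $B$ is a module concentrated in one degree, every non-zero submodule of $B\otimes H^*B\Fp^S$ contains a non-zero element of $B\otimes\Fp[t_s]$.
\item If $E$ is a finite product of spaces $K(\Z/p,i)$ with $i\geq 1$, every non-zero submodule of $H^*E$ contains a non-nilpotent element.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\neq0$ be homogeneous, with terms of maximal exterior degree $\sum_{|I|=k}y_Iu_I$. The Milnor derivation $Q_i$ kills $t_s$ and sends $u_s$ to $t_s^{p^i}$. Hence
$$
Q_{i_1}\cdots Q_{i_k}y=\sum_{|I|=k}\pm\, y_I\det\big(t_s^{p^{i_j}}\big)_{s\in I,\,j\leq k}.
$$
If $|y|<p^{i_1}<\dots<p^{i_k}$, no cancellation occurs.

(2) The intersection of the kernels of all the maps $H^*E\to H^*BV$ induced by maps $BV\to E$ is a Hopf ideal. A non-zero element of least degree in it would be primitive. The primitives form a sum of free unstable modules, and these are detected by the $H^*BV$ \cite{S94}. So the ideal is zero, and (1) applies.
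\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}(1)]
By Proposition \ref{prop:line}, there is a non-zero $x\in B_S$ with $r=|S|>0$. Apply Section \ref{sect:contr} with $|T|=1$ and $m=\mu$, and put $E=K(\Fp^r,\mu+1)$. By Proposition \ref{prop:contr} and Lemma \ref{lem:map}, $c_r\cdots c_1(x)$ is a non-zero function on the components of $\map(E,\hat X)$. Choose $f\colon E\to\hat X$ at which it is non-zero. By naturality, this value is that of $c_r\cdots c_1(f^*x)$ at the identity of $E$. Thus $f^*x\neq0$ in $A'_S$, where $A'$ refers to the system of $E$.

By adjunction, the $\A$-linear map
$$
H^*X\xrightarrow{f^*}H^*E\xrightarrow{\eta}A'(S)\otimes H^*B\Fp^S\longrightarrow A'_S\otimes H^*B\Fp^S
$$
is non-zero. The algebra $A'(S)\otimes H^*B\Fp^S$ is the cohomology of a finite product of spaces $K(\Z/p,i)$. By Lemma \ref{lem:reduced}(2), the image of some $\kappa\in H^*X$ is not nilpotent.

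Let the subscript $\mathrm{red}$ denote the quotient by the nilradical, which is stable under the $P^i$. The image of $\kappa$ in $A'(S)_{\mathrm{red}}\otimes\Fp[t_s]$ is a non-zero sum $\sum a_\alpha t^\alpha$ in which each $\alpha$ has support $S$. Let $j\geq1$ be the least degree of a non-zero $a_\alpha$ and let $h\geq1$ be the corresponding value of $|\alpha|$. Put
$$
\kappa_i:=P^{p^{i-1}h}\cdots P^{ph}P^h\kappa,\qquad\text{so that}\quad|\kappa_i|=j+\delta p^ih .
$$
By the Cartan formula, the image of $\kappa_i$ has the non-zero component $\sum_{|\alpha|=h}a_\alpha t^{p^i\alpha}$, whose coefficients have degree $j$.

Now $\eta$ sends a product of more than $j$ classes of positive degree to an element whose coefficients have degree greater than $j$. Hence the image $\bar\kappa_i$ of $\kappa_i$ in the polynomial algebra $(H^*E)_{\mathrm{red}}$ contains a monomial with at most $j$ factors. So it involves a generator of degree at least $|\kappa_i|/j$. If $p^\ell>j(j+1)$, then $|\kappa_{i+\ell}|/j>|\kappa_i|$ for all $i$. Each term of the sequence $\bar\kappa_\ell,\bar\kappa_{2\ell},\dots$ thus involves a generator absent from the preceding terms, and the sequence is algebraically independent.

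Choose $C>1$ with $|\kappa_{a\ell}|\leq C^a$ for all $a\geq 1$, and put $n=\lfloor\log N/(3\log C)\rfloor$. For $N\gg0$, the monomials in $\kappa_\ell,\dots,\kappa_{n\ell}$ with exponents at most $N^{1/3}$ have degree at most $nN^{2/3}\leq N$. They are linearly independent, so $\gamma_X(N)\geq N^{n/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}(2)]
By Proposition \ref{prop:line} and Lemma \ref{lem:frob}, there is a non-empty $T$ such that $B_T\neq0$ and $m=\mu|T|$ is even. Put $e=|T|$. Since $B_{nT}$ is a quotient of $(\bar T^{ne}H^*X)^{nm}$, Theorem \ref{thm:fact} gives the first assertion. For the second, we lift the spanning elements of a suitable $M_n(x)$ to classes of $H^*X$ whose degree is at most exponential in $n$.

The projection of $A(T)$ onto $B_T$, placed in degree $m$, is $\A$-linear by the vanishing line. The adjoint map $H^*X\to B_T\otimes H^*B\Fp^T$ is non-zero. By Lemma \ref{lem:reduced}(1), there are $\kappa\in H^*X$ and positive integers $\alpha=(\alpha_s)_{s\in T}$ such that
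$$
x:=\eta_\alpha(\kappa)
$$
is a non-zero element of $B_T$. Fix $g$ with $p^g>|\alpha|$.

Let $r=(r_s)_{s\in T}$ be a family of distinct positive multiples of $g$. Let $\kappa_r$ be the image of $\kappa$ under the Milnor basis element dual to $\prod_s\xi_{r_s}^{\alpha_s}$, and put $\rho_s=\alpha_sp^{r_s}$. We claim that
\begin{equation}\label{eqn:spread}
|\kappa_r|=m+\delta|\rho|\qquad\text{and}\qquad\eta_\rho(\kappa_r)=x .
\end{equation}
The formula for the degree is immediate. By the vanishing line and the Cartan formula, only the terms $\eta_{\alpha'}(\kappa)t^{\alpha'}$ with $\eta_{\alpha'}(\kappa)\in B_T$ contribute to $\eta_\rho(\kappa_r)$, and the operation acts entirely on $t^{\alpha'}$. For these terms $|\alpha'|=|\alpha|$. The operation sends $t^{\alpha'}$ to the coefficient of $\prod_s\xi_{r_s}^{\alpha_s}$ in
$$
\prod_s\big(t_s+\xi_1t_s^p+\xi_2t_s^{p^2}+\cdots\big)^{\alpha'_s}.
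$$
In each monomial of this coefficient, $t_s$ has exponent $\sum_{s'}n_{ss'}p^{r_{s'}}$, where $\sum_{s'}n_{ss'}=\alpha'_s<p^g$. By uniqueness of expansions in base $p^g$, the monomial $t^\rho$ occurs only for $\alpha'=\alpha$, and then with coefficient $1$. This proves (\ref{eqn:spread}).

Now put $S=nT$ and extend $\alpha$ to $S$ by repetition. Choose distinct multiples $r_s$ of $g$, for $s\in S$, which satisfy $p^{r_s}>nm$ and are as small as possible. Then $\max r_s=O(n)$. Again put $\rho_s=\alpha_sp^{r_s}$. For $\sigma\in\Sigma_n$, let $S^\sigma_a=\{v_{\sigma(a)}\}\sqcup w_a$, identified with $T$, and define
$$
\kappa_\sigma:=\prod_{a=1}^n\kappa_{r|S_a^\sigma}\in H^DX,\qquad D:=nm+\delta|\rho| .
$$
There is a constant $C$, independent of $n$, such that $\log D\leq Cn$.

The coefficient $\eta_\rho(\kappa_\sigma)$ is the sum of the products $\prod_a\eta_{\rho^a}(\kappa_{r|S^\sigma_a})$ over all decompositions $\rho=\sum_a\rho^a$. Consider a non-zero such product. Let $S_a$ be the support of $\rho^a$ and $j_a$ the degree of the $a$th factor. The $S_a$ cover $S$, we have $j_a\geq\mu|S_a|$, and $\sum j_a=nm=\mu|S|$. Hence the $S_a$ are disjoint and $\rho^a$ is the restriction of $\rho$ to $S_a$. Comparing degrees gives
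$$
j_a+\delta\sum_{s\in S_a}\rho_s=m+\delta\sum_{s\in S^\sigma_a}\rho_s .
$$
All the $\rho_s$ are divisible by a power of $p$ greater than $nm$, whereas $|j_a-m|\leq nm$. So the two sums are equal, and expansion in base $p^g$ shows that $S_a=S_a^\sigma$. By (\ref{eqn:spread}),
$$
\eta_\rho(\kappa_\sigma)=\prod_ax(v_{\sigma(a)},w_a).
$$

The image of the linear map $\eta_\rho\colon H^DX\to B_{nT}$ therefore contains $M_n(x)$. By Theorem \ref{thm:fact}, $\dim H^DX\geq\sqrt{n!}$. Taking $n=\lfloor(\log N)/C\rfloor$ gives the required bound on $\gamma_X(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap} and Corollary \ref{cor:conj}]
If $QH^*X$ is not locally finite, then $q_X\neq0$. The sequence $q_X(i)/i$ is finite and tends to zero, so it attains a positive maximum, and Theorem \ref{thm:slope} applies.

For the corollary, polynomial growth forces $QH^*X\in\U_0$. When $\tilde H^*X$ is nilpotent, this implies $H^*X\in\U_0$ by \cite[Corollary 4.10]{NGPS}.
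\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
The implication $(1)\Rightarrow(2)$ is the Hilbert--Serre theorem.

The module $QH^*X$ is finitely generated, so $H^*X$ has $O((\log N)^d)$ algebra generators of degree at most $N$, for some $d$. Its Poincar\'e series thus converges in the open unit disc. The Taylor coefficients of a rational function without poles in this disc grow at most polynomially, which proves $(2)\Rightarrow(3)$.

Finally, $QH^*X$ lies in some $\U_n$. Under $(3)$, it is locally finite by Theorem \ref{thm:gap}. Being finitely generated, it is finite dimensional, so $H^*X$ is a finitely generated algebra.
\end{proof}

\begin{exam}\label{exam}
Take $p=2$. Each of the following unstable algebras has one generator and polynomial growth but is not Noetherian, so neither is the cohomology of a space.
\begin{enumerate}
\item The unstable subalgebra of $\mathbb F_2[s,t]$ generated by $st$, where $|s|=|t|=1$. Its decomposable elements are divisible by $(st)^2$, so the classes $s^{2^i}t+st^{2^i}$, for $i\geq1$, are indecomposable.
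\item Let $\Lambda$ be the quotient of $H^*K(\Z/2,2)$ by the $2^k$th powers of all classes of positive degree, for some $k\geq1$, and let $\iota$ be the fundamental class. The unstable subalgebra of $\Lambda\otimes\mathbb F_2[t]$ generated by $\iota\otimes t$ has indecomposables $\Sigma F(2)$, where $F(2)$ is the free unstable module on a class of degree $2$. Its augmentation ideal is a nilpotent unstable module, and $\mu=1/2$.
\end{enumerate}
\end{exam}

\begin{thebibliography}{NGPS}

\bibitem[CCS07]{CCS07} N. Castellana, J. A. Crespo and J. Scherer, \emph{Deconstructing Hopf spaces}, Invent. Math. \textbf{167} (2007), 1--18.

\bibitem[CEO23]{CEO23} K. Coulembier, P. Etingof and V. Ostrik, \emph{On Frobenius exact symmetric tensor categories}, Ann. of Math. (2) \textbf{197} (2023), 1235--1279.

\bibitem[DG03]{DG03} F.-X. Dehon and G. Gaudens, \emph{Espaces profinis et probl\`emes de r\'ealisabilit\'e}, Algebr. Geom. Topol. \textbf{3} (2003), 399--433.

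\bibitem[DW90]{DW90} W. G. Dwyer and C. W. Wilkerson, \emph{Spaces of null homotopic maps}, Ast\'erisque \textbf{191} (1990), 97--108.

\bibitem[GS13]{GS13} G. Gaudens and L. Schwartz, \emph{Applications depuis $K(\Z/p,2)$ et une conjecture de N. Kuhn}, Ann. Inst. Fourier \textbf{63} (2013), 763--772.

\bibitem[K95]{K95} N. J. Kuhn, \emph{On topologically realizing modules over the Steenrod algebra}, Ann. of Math. (2) \textbf{141} (1995), 321--347.

\bibitem[La92]{La92} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem[Lu11]{Lu11} J. Lurie, \emph{Derived algebraic geometry XIII: Rational and $p$-adic homotopy theory}, 2011.

\bibitem[Ma69]{Ma69} W. S. Martindale III, \emph{Prime rings satisfying a generalized polynomial identity}, J. Algebra \textbf{12} (1969), 576--584.

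\bibitem[Mo96]{Mo96} F. Morel, \emph{Ensembles simpliciaux profinis et interpr\'etation g\'eom\'etrique du foncteur $T$}, Bull. Soc. Math. France \textbf{124} (1996), 347--373.

\bibitem[NGPS]{NGPS} Nguyen The Cuong, G. Gaudens, G. Powell and L. Schwartz, \emph{On non-realization results and conjectures of N. Kuhn}, arXiv:1402.2617.

\bibitem[Pi00]{Pi00} T. Pirashvili, \emph{Dold--Kan type theorem for $\Gamma$-groups}, Math. Ann. \textbf{318} (2000), 277--298.

\bibitem[S94]{S94} L. Schwartz, \emph{Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture}, University of Chicago Press, 1994.

\bibitem[S98]{S98} L. Schwartz, \emph{\`A propos de la conjecture de non-r\'ealisation due \`a N. Kuhn}, Invent. Math. \textbf{134} (1998), 211--227.

\bibitem[Se53]{Se53} J.-P. Serre, \emph{Cohomologie modulo $2$ des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. \textbf{27} (1953), 198--232.

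\bibitem[SE62]{SE62} N. E. Steenrod and D. B. A. Epstein, \emph{Cohomology operations}, Annals of Mathematics Studies 50, Princeton University Press, 1962.

\end{thebibliography}

\end{document}
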